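\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trk}{\operatorname{trk}}
\newcommand{\brk}{\operatorname{brk}}
\newcommand{\Ten}{\operatorname{Ten}}
\newcommand{\Pot}{\operatorname{Pot}}
\newcommand{\Bpot}{\operatorname{Bpot}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bz}{\mathbf{z}}
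\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}

\title{Sharp barriers for rank methods, via averaging of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rank method proves lower bounds for $d$-tensors by mapping them linearly to $k$-tensors, where $k<d$. Garg, Makam, Oliveira and Wigderson showed that in local dimension $n$ no such method proves a bound above $k^d n^{\lfloor (k-1)d/k\rfloor}$. We lower this barrier for every $k$.

For $k=2$ the exponential factor disappears. Over any infinite field the barrier is exactly $n^{d/2}$ for even $d$. For odd $d$ it is at most $\frac{2n}{n+1}n^{(d-1)/2}$, and this is attained for odd $n$ in characteristic zero. The case $d=3$ over $\C$ is a recent theorem of Lovitz. More generally, in every format, no matrix-rank method is twice as strong as the best ordinary flattening. For Waring rank in even degree, we show that the middle catalecticant is optimal.

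For $k\geq 3$ we replace $k^d$ by $\binom k2(d-1)\binom{d}{\lceil d/k\rceil}$. The exponential base of this constant is below $2$ and tends to $1$ as $k$ grows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A barrier result says how far a family of lower bound techniques can go. It is most useful when it meets what the techniques already achieve, because the search for a better member of the family can then stop. For rank methods in arithmetic complexity, the barriers of \cite{EGOW18,GMOW19} have the right exponent in the local dimension $n$. However, they miss the known lower bounds by a factor exponential in the degree $d$. For fixed $d$ this leaves room for large constant-factor improvements. For fixed $n$ and growing $d$ it can make the barrier vacuous.

In this paper we remove this factor for methods based on matrix rank, and reduce it exponentially for methods based on the rank of higher tensors. The ground field $\F$ is always infinite. Further assumptions are stated where they are needed.

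\subsection{Rank methods and their potency}

We use the terminology of \cite{GMOW19}. Let $\Ten(n,d)=(\F^n)^{\otimes d}$, and let $P(n,d)$ be the space of forms of degree $d$ in $n$ variables, where $n\ge2$. Each of these spaces $V$ has a set $S$ of \emph{simple} elements: the tensors $v_1\otimes\dots\otimes v_d$ in the first case, and the $d$th powers of linear forms in the second. The least number of simples that add up to a given element is its tensor rank $\trk$, respectively its Waring rank.

\begin{definition}[Rank method, potency]
A \emph{$T_k$-rank method} is a nonzero linear map $\phi:V\to\Ten(m,k)$, for any $m$. When $k=2$ it is called a \emph{matrix-rank method}. For $Z\subseteq V$ put $\mu_\phi(Z)=\max_{v\in Z}\trk(\phi(v))$. The \emph{potency} of $\phi$ is
\[
\Pot(\phi)=\mu_\phi(V)/\mu_\phi(S).
\]
Using border rank in place of $\trk$ gives the \emph{border potency} $\Bpot(\phi)$.
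\end{definition}

The method certifies that $v$ has rank at least $\trk(\phi(v))/\mu_\phi(S)$. So its potency is the best lower bound it can ever give.

\begin{example}[Flattenings]\label{ex:flat}
Let $V=\F^{n_1}\otimes\dots\otimes\F^{n_d}$, and for $I\subseteq[d]$ put $n_I=\prod_{i\in I}n_i$. Reading a tensor as an $n_I\times n_{I^c}$ matrix is a matrix-rank method of potency $\min(n_I,n_{I^c})$. Similarly, grouping the factors of $\Ten(n,d)$ into $k$ nearly equal groups is a $T_k$-rank method. By a dimension count its potency is at least $\frac1k n^{\lfloor(k-1)d/k\rfloor}$.
\end{example}

\subsection{Earlier barriers}

Efremenko, Garg, Oliveira and Wigderson \cite{EGOW18} proved the case $k=2$ of the following theorem. The general case is the main result of Garg, Makam, Oliveira and Wigderson.

\begin{theorem}[{\cite[Theorem 1.14]{GMOW19}}]\label{thm:gmow}
Let $\F$ be algebraically closed of characteristic zero. Every $T_k$-rank method on $\Ten(n,d)$ has potency at most $k^d n^{\lfloor(k-1)d/k\rfloor}$.
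\end{theorem}

For $k=2$, a finer count \cite[Corollary 8.5]{GMOW19} lowers the leading constant to $\binom d{d/2}$ for even $d$, and to $2\binom d{\lfloor d/2\rfloor}$ for odd $d$. The same numbers come from cactus rank; see Ga{\l}\k{a}zka \cite{Gal17} and Buczy\'nski \cite{Buc26}. For $d=3$ the resulting barrier is $6n-4$. Lovitz recently improved this case.

\begin{theorem}[{\cite[Theorem 1.2]{Lov26}}]\label{thm:lovitz}
Over $\C$, every matrix-rank method on $\Ten(n,3)$ has potency at most $2n^2/(n+1)$. A Koszul flattening attains this value when $n$ is odd. When $n$ is even, a Koszul flattening attains $2n-2$ \cite{Lan15}.
\end{theorem}

This is the closest earlier work. To our knowledge, the barriers of \cite{GMOW19} remained the best known for $d\geq4$, for $k\geq 3$, and for Waring rank.

\subsection{Statements of main results}

Our first theorem applies to tensors of any format.

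\begin{theorem}\label{thm:main}
Let $\F$ be any infinite field, and let $V=\F^{n_1}\otimes\dots\otimes\F^{n_d}$. Let $p\times q$, with $p\le q$, be the shape of the most nearly square flattening of $V$. That is, $p=\max_I\min(n_I,n_{I^c})$ and $pq=n_1\cdots n_d$. Then every matrix-rank method $\phi$ on $V$ satisfies
\[
\Pot(\phi)\le\frac{2pq}{p+q}.
\]
\end{theorem}

The flattening itself has potency $p$, and the bound is less than $2p$. If $V$ has a square flattening, then no matrix-rank method improves on it at all.

\begin{corollary}\label{cor:cubic}
Let $\Pi(n,d)$ be the supremum of the potencies of all matrix-rank methods on $\Ten(n,d)$. Over any infinite field,
\[
\Pi(n,d)=n^{d/2}\quad\text{for even }d,\qquad\qquad
\Pi(n,d)\le\frac{2n}{n+1}\,n^{(d-1)/2}\quad\text{for odd }d.
\]
In characteristic zero and for odd $d\geq3$, equality holds when $n$ is odd, and $\Pi(n,d)\geq\frac{2n-2}{n}\,n^{(d-1)/2}$ when $n$ is even.
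\end{corollary}

For instance, on $\Ten(2,d)$ the bound of \cite[Corollary 8.5]{GMOW19} equals $2^d$, the dimension of the whole space. For even $d$ the true value is $2^{d/2}$.

To state the result for general $k$, put
\[
\rho=\lceil d/k\rceil,\qquad \delta=d-\rho=\Big\lfloor\frac{(k-1)d}{k}\Big\rfloor,\qquad
H(n,d,k)=\sum_{i=0}^{\delta}\binom di(n-1)^i .
\]
Thus $H(n,d,k)$ is the size of a Hamming ball of radius $\delta$ in $[n]^d$. This ball is a union of $\binom d\rho$ subcubes of size $n^\delta$.

\begin{theorem}\label{thm:Tk}
Let $\F$ be algebraically closed of characteristic zero, and let $d>k\ge2$. Every $T_k$-rank method $\phi$ on $\Ten(n,d)$ satisfies
\[
\Pot(\phi)\le\binom k2(d-1)\,H(n,d,k)\le\binom k2(d-1)\binom{d}{\lceil d/k\rceil}\,n^{\lfloor(k-1)d/k\rfloor}.
\]
\end{theorem}

\begin{remark}
The new constant is smaller than $k^d$ for all $d>k\ge3$.\footnote{Since $\binom d\rho\le2^{d-1}$, it suffices that $(k-1)(d-1)<k(k/2)^{d-2}$. For $k\ge4$ this follows from $d-1\le2^{d-2}$, and for $k=3$ from $d-1<1.5^{d-1}$. As $n\to\infty$, the proof in \cite{GMOW19} gives a leading constant somewhat below $k^d$, which can beat ours for small $d$. For fixed $k$ that constant is still $k^d/\mathrm{poly}(d)$.} For $k=3$ it grows like $1.89^d$ instead of $3^d$, and for $k=10$ like $1.39^d$ instead of $10^d$. The bound of Theorem~\ref{thm:gmow} exceeds the trivial bound $n^{d-1}$ whenever $n\le k^k$. By Hoeffding's inequality, $H(n,d,k)\le n^d\exp(-2d(\frac1k-\frac1n)^2)$ for $n>k$. So for large $d$ our barrier is nontrivial as soon as $n>k$.
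\end{remark}

The table lists the coefficient of $n^{\lfloor(k-1)d/k\rfloor}$ over $\C$ as $n\to\infty$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}
\hline
&\text{Earlier barrier}&\text{This paper}&\text{Achievable}\\ \hline
k=2,\ d=3&2&2&2\\ \hline
k=2,\ d\ge4\text{ even}&\binom d{d/2}&1&1\\ \hline
k=2,\ d\ge5\text{ odd}&2\binom d{\lfloor d/2\rfloor}&2&2\\ \hline
k\ge3&k^d&\binom k2(d-1)\binom d{\lceil d/k\rceil}&\geq 1/k\\ \hline
\end{array}
\]
We do not claim that the constant in the last row is optimal.

\subsection{Results on Waring rank and border rank}

\begin{theorem}\label{thm:waring}
Let $\F$ be algebraically closed of characteristic zero, and let $\phi$ be a matrix-rank method on $P(n,d)$. Then
\[
\Pot(\phi)\le\binom{n+s-1}{s}\ \text{ if }d=2s,\qquad\quad
\Pot(\phi)\le\frac{2(n+s)}{n+d}\binom{n+s-1}{s}\ \text{ if }d=2s+1.
\]
The first bound is attained by the middle catalecticant.
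\end{theorem}

The earlier bounds \cite{BR13}, \cite[Corollary 8.5]{GMOW19} are $\binom{n+s-1}s+\binom{n+s-2}{s-1}$ and $2\binom{n+s-1}s$, respectively.

\begin{theorem}\label{thm:variants}
Under the hypotheses of Theorem~\ref{thm:Tk}, let $\phi$ be a $T_k$-rank method on $V$.
\begin{enumerate}
\item If $V=P(n,d)$, then $\Pot(\phi)\le\binom k2(d-1)\binom{n-1+\delta}{\delta}$.
\item If $V=\Ten(n,d)$, then $\Bpot(\phi)\le k\,H(n,d,k)$. If $V=P(n,d)$, then $\Bpot(\phi)\le k\binom{n-1+\delta}{\delta}$.
\end{enumerate}
\end{theorem}

\subsection{Organization}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:ideas} compares our strategy with the earlier ones. Section~\ref{sec:covers} develops the linear algebra behind the results for $k=2$. The barriers for tensor rank, Waring rank and border rank are proved in Sections~\ref{sec:tensor}, \ref{sec:waring} and~\ref{sec:border}. Section~\ref{sec:open} lists what remains open.

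\section{Notation}\label{sec:notation}

Matrices are elements of $U\otimes W$, where $U$ and $W$ are finite-dimensional. A basis of $U$ indexes the rows and a basis of $W$ indexes the columns. For a field extension $\K$ of $\F$ we write $U_\K=U\otimes_\F\K$.

A basis is \emph{adapted} to a chain of subspaces if every member of the chain is spanned by part of the basis. We use the standard fact that any two chains in one space have a common adapted basis.

For $\be\in\N^N$ we write $|\be|=\sum e_i$ and $\be!=\prod e_i!$. The coefficient of $\bz^\be$ in a power series $Q$ is $[\bz^\be]Q$. A set $\cD\subseteq\N^N$ is a \emph{down-set} if $\bff\le\be\in\cD$ (coordinatewise) implies $\bff\in\cD$.

\begin{lemma}\label{lem:generic}
Let $L(\bz)$ be a matrix of polynomials over an infinite field $\F$. The largest rank $a$ of a value of $L$ equals the rank of $L$ over $\F(\bz)$, and it does not change when $\F$ is enlarged. If $L$ is block upper triangular, with possibly rectangular diagonal blocks of largest ranks $a_1,\dots,a_s$, then $\sum_j a_j\le a$.
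\end{lemma}

\begin{proof}
A minor vanishes at every point over $\F$ exactly when it is the zero polynomial. For the last claim, a product of nonzero minors, one from each diagonal block, is a nonzero minor of $L$.
\end{proof}

\section{Earlier proof strategies and the new ideas}\label{sec:ideas}

This section is an informal overview. The proofs do not depend on it.

\subsection{Where the exponential factor comes from}
The proofs in \cite{EGOW18,GMOW19} expand $\phi(v_1\otimes\dots\otimes v_d)$ at one generic point, as a sum of $a=\mu_\phi(S)$ products of $k$ power series. Each of the $d$ groups of variables can then occur in any of the $k$ factors. Each of these $k^d$ patterns is charged the full multiplicity $a$.

Lovitz's proof for $d=3$ is analytic. It rescales the matrices using the Kempf--Ness theorem, and then compares the second and fourth moments of $\phi$ at a random simple tensor.

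\subsection{Sharing the rank among the patterns}
For $k=2$ we give an algebraic argument, in which the patterns share a single budget $a$. It has three steps.
\begin{enumerate}
\item \textbf{Split into balanced blocks.} Every matrix space has a block triangular form whose diagonal blocks are balanced. The ranks of the blocks add up to at most $a$, so each block can be treated separately.
\item \textbf{Remove one tensor factor.} We set the last factor to a generic vector and split again, now over a function field. Differentiation shows that the new blocks cannot all be small.
\item \textbf{Average over $n$ points.} Differentiating at one point loses a small factor for each tensor factor. Averaging over $n$ independent points removes this loss.
\end{enumerate}

The splitting in step (1) is the Harder--Narasimhan filtration for the Kronecker quiver \cite{Kin94,HP02}, which Alman, Li and Pratt \cite{ALP26} recently applied to the asymptotic spectrum of tensors. For a single matrix of linear forms, step (2) is Flanders' theorem \cite{Fla62}, which bounds noncommutative rank by twice the commutative rank \cite{FR04}. Moshkovitz and Zhu \cite{MZ26} extend Flanders' theorem to multilinear matrices in a different direction, with a factor $2^d$ for partition rank. Step (3) adds filtrations in a common basis, a device from invariant theory \cite{Kem78}. The weighted covers it produces resemble those in Derksen's $G$-stable rank \cite{Der22}.

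\subsection{Sharing evaluation points among the patterns}
For $k\ge3$ we keep the power series decomposition of \cite{GMOW19}. We set aside one factor of high degree and recover the product of the other $k-1$ factors by interpolation. All patterns then use the same evaluation points. The idea is that of smoothing a monomial algebra, whose connection with border rank is explained in \cite{BL16}.

\section{Covers, blocks and weightings}\label{sec:covers}

In this section $\cA\subseteq U\otimes W$ is a linear space of matrices, $u=\dim U$ and $w=\dim W$.

\subsection{Balanced blocks}

\begin{definition}[Cover, balanced space]
A pair of subspaces $X\subseteq U$, $Y\subseteq W$ is a \emph{cover} of $\cA$ if $\cA\subseteq X\otimes W+U\otimes Y$. The space $\cA$ is \emph{balanced} if $u,w\ge1$ and every cover satisfies
\[
\frac{\dim X}{u}+\frac{\dim Y}{w}\ge1 .
\]
\end{definition}

If $(X,Y)$ is a cover, then every matrix in $\cA$ has rank at most $\dim X+\dim Y$. Now suppose that $(U_j,W_j)$, for $0\le j\le s$, are covers with
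\begin{equation}\label{eq:chain}
0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_s,\qquad W_0\supsetneq W_1\supsetneq\dots\supsetneq W_s=0 .
\end{equation}
Then $\cA\subseteq U_s\otimes W_0$, and in adapted bases every $A\in\cA$ is block upper triangular. Its $j$th diagonal block $\pi_j(A)$ lies in $(U_j/U_{j-1})\otimes(W_{j-1}/W_j)$. We denote the size of this block by $u_j\times w_j$. Thus
\begin{equation}\label{eq:dims}
\dim U_i=\sum_{j\le i}u_j,\qquad \dim W_i=\sum_{j>i}w_j .
\end{equation}
The next lemma is well known. We include the short proof.

\begin{lemma}[Harder--Narasimhan filtration]\label{lem:HN}
Over any field, every $\cA\ne0$ has a chain of covers \eqref{eq:chain} such that each $\pi_j(\cA)$ is balanced and $u_1/w_1\le\dots\le u_s/w_s$.
\end{lemma}

\begin{proof}
Shrink $U$ and $W$ to the smallest subspaces with $\cA\subseteq U\otimes W$. When they are already smallest, we call $\cA$ \emph{concise}. We use induction on $\dim U$.

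Among the covers $(X,Y)$ with $Y\neq W$, choose $(U_1,W_1)$ to minimize $\dim X/\codim Y$. Call the minimum $\sigma$. It equals $u_1/w_1$, and it is positive by conciseness. Every cover satisfies $\dim X\ge\sigma\codim Y$. Let
\[
\cA'\subseteq U_1\otimes(W/W_1),\qquad \cA''\subseteq(U/U_1)\otimes W_1
\]
be the images of $\cA$ in $U\otimes(W/W_1)$ and in $(U/U_1)\otimes W$.

If $(X,Y/W_1)$ covers $\cA'$, then $(X,Y)$ covers $\cA$. Hence $\dim X\ge\sigma(w_1-\dim(Y/W_1))$. This says that $\cA'$ is balanced.

If $(X/U_1,Y)$ covers $\cA''$, then again $(X,Y)$ covers $\cA$. Subtracting $u_1=\sigma w_1$ from $\dim X\geq\sigma\codim Y$ gives
\begin{equation}\label{eq:rest}
\dim(X/U_1)\ge\sigma\dim(W_1/Y).
\end{equation}
So $X=U_1$ forces $Y=W_1$. Also $Y=0$ forces $X=U$, because $\cA$ is concise. Therefore $\cA''$ is concise.

If $\cA''=0$, then $U_1=U$ and $W_1=0$, and we are done. Otherwise apply the induction hypothesis to $\cA''$ and lift its covers to $\cA$. By \eqref{eq:rest}, the first block of $\cA''$ has ratio at least $\sigma$.
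\end{proof}

\subsection{Averaging}

\begin{definition}[Weighting]
A \emph{weighting} is a pair of chains $U=U^0\supseteq U^1\supseteq\cdots$ and $W=W^0\supseteq W^1\supseteq\cdots$, both ending in $0$. Its \emph{cost} is the pair $(\sum_{i\ge1}\dim U^i,\ \sum_{i\ge1}\dim W^i)$. A matrix has \emph{weight at least $h$} if it lies in $\sum_{i+i'\ge h}U^i\otimes W^{i'}$.
\end{definition}

Choose any adapted bases, and give each basis vector the weight of the last member of its chain that contains it. The cost then records the total weight of the rows and the total weight of the columns. A matrix has weight at least $h$ exactly when, at each nonzero entry, the row weight and the column weight add up to at least $h$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $\omega_1,\dots,\omega_n$ be weightings, each of cost at most $(\kappa,\kappa')$, and let $h\ge1$ be an integer. Suppose that $\cA$ has a spanning set with the following property. Each member $A$ has weight at least $h_c(A)$ in $\omega_c$, where $\sum_c h_c(A)\ge h$. Then $\cA$ has $h$ covers $(X_i,Y_i)$ with
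\[
\sum_{i=1}^h\dim X_i\le n\kappa,\qquad\sum_{i=1}^h\dim Y_i\le n\kappa'.
\]
\end{lemma}

\begin{proof}
Given two weightings, choose bases of $U$ and $W$ adapted to both. Give each basis vector the sum of its two weights. This defines a new weighting, whose cost is the sum of the two costs. A matrix of weights at least $h_1$ and $h_2$ in the old weightings has weight at least $h_1+h_2$ in the new one, as one sees entry by entry.

Add $\omega_1,\dots,\omega_n$ one at a time in this way. The result has cost at most $(n\kappa,n\kappa')$, and all of $\cA$ has weight at least $h$ in it. For $1\le i\le h$ put $X_i=U^i$ and $Y_i=W^{h+1-i}$. A nonzero entry in a row of weight less than $i$ lies in a column of weight at least $h+1-i$. So $(X_i,Y_i)$ is a cover.
\end{proof}

\subsection{Passing to a generic member of a linear family}

We come to the main technical statement. For $x,y>0$ put
\[
g_n(x,y)=\min\Big\{nx,\ \frac n{n+1}(x+y),\ ny\Big\}.
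\]

\begin{proposition}\label{prop:key}
Let $M_0,\dots,M_{n-1}:E\to U\otimes W$ be linear maps over an infinite field $\F$, and suppose that $\cA=\sum_b M_b(E)$ is balanced. Put
\[
\K=\F(t_1,\dots,t_{n-1}),\qquad M(\bt)=M_0+t_1M_1+\dots+t_{n-1}M_{n-1}.
\]
Let $\cB\subseteq U_\K\otimes W_\K$ be the $\K$-span of $M(\bt)(E)$. Let $u_j\times w_j$ be the block sizes given by Lemma~\ref{lem:HN} for $\cB$ over $\K$. Then
\[
\sum_j g_n\Big(\frac{u_j}{u},\frac{w_j}{w}\Big)\ge1 .
\]
\end{proposition}

\begin{proof}
A balanced space is nonzero, so $\cB\neq0$ and the lemma applies. Let $(U_j,W_j)$ be the chain of covers of $\cB$. Put $x_j=u_j/u$ and $y_j=w_j/w$. The ratios $x_j/y_j$ are nondecreasing.

\smallskip\noindent\textbf{Choosing two covers.}
Let $i$ be the number of $j$ with $nx_j\le y_j$, and let $i'\ge i$ be the number of $j$ with $x_j\le ny_j$. Then $g_n(x_j,y_j)$ equals $nx_j$ for $j\le i$, equals $\frac n{n+1}(x_j+y_j)$ for $i<j\le i'$, and equals $ny_j$ for $j>i'$. Define
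\[
\kappa=n\dim U_i+\dim U_{i'},\qquad \kappa'=\dim W_i+n\dim W_{i'} .
\]
By \eqref{eq:dims},
\begin{equation}\label{eq:kappa}
\frac{\kappa}{u}+\frac{\kappa'}{w}=\frac{n+1}{n}\sum_jg_n(x_j,y_j).
\end{equation}
Both $(U_i,W_i)$ and $(U_{i'},W_{i'})$ cover $\cB$. Looking at entries in adapted bases, we get
\begin{equation}\label{eq:three}
\cB\subseteq U_i\otimes W_\K+U_{i'}\otimes W_i+U_\K\otimes W_{i'} .
\end{equation}

\smallskip\noindent\textbf{Differentiating.}
Let $\partial_b=\partial/\partial t_b$ act on coordinates with respect to bases defined over $\F$. Let $\widetilde U$ be the $\K$-span of $U_{i'}$ together with the $n-1$ partial derivatives of each vector in a basis of $U_i$. By the Leibniz rule, $\partial_bU_i\subseteq\widetilde U$ for all $b$. In the same way, let $\widetilde W$ be spanned by $W_i$ and the derivatives of a basis of $W_{i'}$. Then
\[
\dim\widetilde U\le\dim U_{i'}+(n-1)\dim U_i,\qquad
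\dim\widetilde W\le\dim W_i+(n-1)\dim W_{i'} .
\]
Consider the weighting over $\K$ given by the chains
\[
U_\K\supseteq\widetilde U\supseteq U_i\supseteq0,\qquad W_\K\supseteq\widetilde W\supseteq W_{i'}\supseteq0 .
\]
Its cost is at most $(\kappa,\kappa')$. By \eqref{eq:three}, $M(\bt)(v)$ has weight at least $2$ for every $v\in E$.

By the Leibniz rule, $\partial_b$ maps each of the three summands in \eqref{eq:three} into $\widetilde U\otimes W_\K+U_\K\otimes\widetilde W$. So $M_b(v)=\partial_b(M(\bt)(v))$ has weight at least $1$ for $b\geq1$. The same then holds for $M_0(v)=M(\bt)(v)-\sum_bt_bM_b(v)$. Hence all of $\cA$ has weight at least $1$.

\smallskip\noindent\textbf{Specializing and averaging.}
Choose bases over $\K$ adapted to the two chains. For all $\tau$ in a nonempty Zariski open subset of $\F^{n-1}$, setting $\bt=\tau$ turns them into bases of $U$ and $W$. Keeping the weight of each basis vector, we obtain a weighting $\omega_\tau$ over $\F$ of the same cost. Matrix entries that vanish over $\K$ still vanish after substitution. So in $\omega_\tau$ the space $M(\tau)(E)$ has weight at least $2$, and $\cA$ has weight at least $1$.

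Since $\F$ is infinite, the open set contains $n$ affinely independent points $\tau_1,\dots,\tau_n$. The spaces $M(\tau_c)(E)$ then span $\cA$. Each has weight at least $2$ in one of the weightings $\omega_{\tau_1},\dots,\omega_{\tau_n}$, and weight at least $1$ in the other $n-1$. Thus Lemma~\ref{lem:avg} applies with $h=n+1$. Summing the inequality that defines balance over the resulting $n+1$ covers gives
\[
n+1\le n\Big(\frac\kappa u+\frac{\kappa'}w\Big).
\]
Together with \eqref{eq:kappa}, this is the claim.
\end{proof}

\section{Barriers for tensor rank}\label{sec:tensor}

\subsection{Matrix-rank methods}

We first record an elementary inequality.

\begin{lemma}\label{lem:elem}
For $A,B\ge0$ and $x,y>0$ we have $Ax+By\ge g_n(x,y)\cdot\min\{A/n+B,\ A+B/n\}$.
\end{lemma}

\begin{proof}
By homogeneity and symmetry we may assume that $g_n(x,y)=1$ and $A\le B$. Then $y\ge1/n$ and $x+y\ge1+1/n$. Therefore
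\[
Ax+By=A(x+y)+(B-A)y\ge A+B/n.\qedhere
\]
\end{proof}

The next proposition says that a balanced method is no better than a mixture of flattenings. The free parameters $\alpha$ and $\beta$ are what make the induction work.

\begin{proposition}\label{prop:balanced}
Let $\F$ be infinite and $d\geq0$. Let $\phi:\F^{n_1}\otimes\dots\otimes\F^{n_d}\to U\otimes W$ be a linear map whose image is balanced, and put $a=\mu_\phi(S)$. Then for all real $\alpha,\beta\ge0$,
\[
a\Big(\frac\alpha u+\frac\beta w\Big)\ge\min_{I\subseteq[d]}\Big(\frac\alpha{n_I}+\frac\beta{n_{I^c}}\Big).
\]
\end{proposition}

\begin{proof}
We use induction on $d$, for all infinite fields at once. If $d=0$, the image is spanned by one matrix of rank $a$. Its column space alone is a cover, and so is its row space. Hence $a\ge u$ and $a\ge w$, which gives the claim.

Let $d\ge1$, and write $\Lambda$ for the right-hand side. Put $n=n_d$ and $E=\F^{n_1}\otimes\dots\otimes\F^{n_{d-1}}$. Let $M_b(v)=\phi(v\otimes e_b)$, where $e_0,\dots,e_{n-1}$ is a basis of $\F^n$. We are now in the setting of Proposition~\ref{prop:key}. As there, put $x_j=u_j/u$ and $y_j=w_j/w$.

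Extend $M(\bt)$ to a $\K$-linear map on $E_\K$. Its image is $\cB$. By Lemma~\ref{lem:generic}, it has rank at most $a$ on the simple tensors of $E_\K$. Each diagonal block $\phi_j=\pi_j\circ M(\bt)$ is a matrix-rank method over $\K$ on $(d-1)$-tensors, and its image is balanced. Let $a_j$ be its largest rank on a simple tensor. By Lemma~\ref{lem:generic} again, $\sum_ja_j\le a$.

Apply the induction hypothesis to $\phi_j$ with the parameters $\alpha x_j$ and $\beta y_j$. For some $J\subseteq[d-1]$, with complement $J'$ in $[d-1]$, we get
\[
a_j\Big(\frac\alpha u+\frac\beta w\Big)
=a_j\Big(\frac{\alpha x_j}{u_j}+\frac{\beta y_j}{w_j}\Big)
\ge\frac\alpha{n_J}\,x_j+\frac\beta{n_{J'}}\,y_j .
\]
Now use Lemma~\ref{lem:elem} with $A=\alpha/n_J$ and $B=\beta/n_{J'}$. The numbers $A/n+B$ and $A+B/n$ are the terms of the minimum defining $\Lambda$ for $I=J\cup\{d\}$ and for $I=J$. Hence
\[
a_j\Big(\frac\alpha u+\frac\beta w\Big)\ge g_n(x_j,y_j)\,\Lambda .
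\]
Sum over $j$ and apply Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:HN} to $\phi(V)$. Let $a_j$ be the largest rank of $\pi_j\circ\phi$ on a simple tensor. By Lemma~\ref{lem:generic}, $\sum_ja_j\le\mu_\phi(S)$.

Since $n_In_{I^c}=pq$ for every $I$, the sum $1/n_I+1/n_{I^c}$ is smallest for the most nearly square flattening. So Proposition~\ref{prop:balanced} with $\alpha=\beta=1$ gives
\[
\min(u_j,w_j)\le\frac{2}{1/u_j+1/w_j}\le\frac{2a_j}{1/p+1/q}=\frac{2pq}{p+q}\,a_j .
\]
Let $i$ be the number of $j$ with $u_j\le w_j$. Because the ratios $u_j/w_j$ are nondecreasing, these are the first $i$ indices. The cover $(U_i,W_i)$ and \eqref{eq:dims} now give
\[
\mu_\phi(V)\le\dim U_i+\dim W_i=\sum_j\min(u_j,w_j)\le\frac{2pq}{p+q}\,\mu_\phi(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
For even $d$ we have $p=q=n^{d/2}$, and Example~\ref{ex:flat} attains the bound. For odd $d$ we have $p=n^{(d-1)/2}$ and $q=np$, which gives the stated upper bound.

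For the lower bounds, let $\phi_3$ be the Koszul flattening from Theorem~\ref{thm:lovitz}. It can be written with rational coefficients. So by Lemma~\ref{lem:generic} its potency is the same over every field of characteristic zero. Let $f$ be the square flattening of $\Ten(n,d-3)$, and define $\phi(T\otimes T')$ to be the Kronecker product of $\phi_3(T)$ and $f(T')$. Matrix rank is multiplicative under Kronecker products. Hence $\phi$ and $\phi_3$ have the same largest rank on simples, and $\Pot(\phi)\ge n^{(d-3)/2}\Pot(\phi_3)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} produces a cover, so it also bounds the noncommutative rank of $\phi(V)$. For $d=1$ it bounds the ratio of noncommutative to commutative rank, for a linear matrix in $n$ variables, by $2n/(n+1)$. The examples of Derksen and Makam \cite{DM18} attain this ratio for odd $n$ in characteristic zero.
\end{remark}

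\subsection{\texorpdfstring{$T_k$}{Tk}-rank methods}\label{sec:Tk}

From now on $\F$ is algebraically closed of characteristic zero. We use the following consequence of the numeric to symbolic transfer.

\begin{theorem}[{\cite[Corollary 1.23]{GMOW19}}]\label{thm:transfer}
Let $L:\F^N\to\Ten(m,k)$ be a polynomial map all of whose values have rank at most $a$. Then there are a point $\bc\in\F^N$ and vectors of power series $\bp_i^{(\ell)}\in\F[[\bz]]^m$ such that
\[
L(\bz+\bc)=\sum_{i=1}^a\bp_i^{(1)}\otimes\dots\otimes\bp_i^{(k)} .
\]
\end{theorem}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $\cD\subseteq\N^N$ be a finite nonempty down-set. Let $Q(\bz)$ be a vector-valued polynomial of degree at most $D$, where $D\geq1$.
\begin{enumerate}
\item For each $\be\in\cD$ there is a vector-valued polynomial $Q_\be(t)$ with $Q_\be(0)=[\bz^\be]Q$, whose value at every $t\ne0$ lies in the span of $\{Q(t\bff):\bff\in\cD\}$.
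\item There is a set of at most $D|\cD|$ values of $Q$ whose span contains $[\bz^\be]Q$ for all $\be\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the finite difference functional
\[
\Delta^\be(R)=\sum_{\bff\le\be}(-1)^{|\be|-|\bff|}\prod_i\binom{e_i}{f_i}\,R(\bff).
\]
It sends $\bz^\be$ to $\be!$, and it kills every monomial that is not divisible by $\bz^\be$. Therefore $Q_\be(t)=t^{-|\be|}\Delta^\be(Q(t\bz))/\be!$ is a polynomial in $t$ with constant term $[\bz^\be]Q$. This proves (1).

For (2), each $Q(t\bff)$ has degree at most $D$ in $t$. So its coefficients lie in the span of its values at $t=0,1,\dots,D$. By the formula for $Q_\be$, the vector $[\bz^\be]Q$ is a linear combination of such coefficients, with $\bff\in\cD$. The number of points used is at most $1+D(|\cD|-1)\le D|\cD|$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $d>k\geq2$. Let $\cD\subseteq\N^N$ be a nonempty down-set whose elements satisfy $|\be|\le d$. Put $\cD_\delta=\{\be\in\cD:|\be|\le\delta\}$ and $H=|\cD_\delta|$. Let $\lambda=\sum_{\be\in\cD}\lambda_\be[\bz^\be]$ be a linear combination of coefficient functionals. For any $\bp^{(1)},\dots,\bp^{(k)}\in\F[[\bz]]^m$, the tensor $T=\lambda(\bp^{(1)}\otimes\dots\otimes\bp^{(k)})$ satisfies
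\[
\trk(T)\le\binom k2(d-1)H,\qquad\brk(T)\le kH .
\]
\end{lemma}

\begin{proof}
Split each series by degree as $\bp=\bp_{<\rho}+\bp_{\ge\rho}$. Put $R_\ell=\bp^{(\ell)}_{\ge\rho}$ for $\ell<k$, and $R_k=\bp^{(k)}$. Telescoping gives $T=T_1+\dots+T_k$, where
\[
T_\ell=\lambda\big(\bp^{(1)}_{<\rho}\otimes\dots\otimes\bp^{(\ell-1)}_{<\rho}\otimes R_\ell\otimes\bp^{(\ell+1)}\otimes\dots\otimes\bp^{(k)}\big).
\]
Let $Q_\ell$ be the tensor product of the $k-1$ factors here other than $R_\ell$. Moving the $\ell$th factor to the front, we claim that
\begin{equation}\label{eq:Tl}
T_\ell=\sum_{\be\in\cD_\delta}v_\be\otimes[\bz^\be]Q_\ell\qquad\text{for some }v_\be\in\F^m .
\end{equation}
Indeed, $T_\ell$ is a sum of terms $\lambda_{\be+\bff}\,[\bz^\bff]R_\ell\otimes[\bz^\be]Q_\ell$ with $\be+\bff\in\cD$, and this forces $\be\in\cD$. If $\ell<k$, a nonzero term has $|\bff|\ge\rho$, so $|\be|\le d-\rho=\delta$. If $\ell=k$, a nonzero term has $|\be|\le(k-1)(\rho-1)$. This is at most $\delta$ because $k(\rho-1)\le d-1$. The claim follows.

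Truncating $\bp^{(\ell+1)},\dots,\bp^{(k)}$ to degree at most $\delta$ does not change the coefficients in \eqref{eq:Tl}. After this truncation, $Q_\ell$ is a polynomial of degree at most
\[
D_\ell=(\ell-1)(\rho-1)+(k-\ell)\delta\ge1,
\]
and each of its values is a simple tensor. By Lemma~\ref{lem:interp}(2) and \eqref{eq:Tl}, $\trk(T_\ell)\le D_\ell H$. Since $\sum_\ell D_\ell=\binom k2(\rho-1+\delta)=\binom k2(d-1)$, the first bound follows.

For the second bound, replace each coefficient in \eqref{eq:Tl} by the polynomial from Lemma~\ref{lem:interp}(1). This gives a polynomial curve of tensors that equals $T_\ell$ at $t=0$ and has rank at most $H$ at every $t\ne0$. So $\brk(T_\ell)\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tk}]
Following \cite[Section 8]{GMOW19}, we work in an affine chart. Let $\bz=(\bz_1,\dots,\bz_d)$ consist of $d$ groups of $n-1$ variables, and put
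\[
L(\bz)=\phi\big((1,\bz_1)\otimes\dots\otimes(1,\bz_d)\big).
\]
Let $\cD$ be the down-set of exponents with degree at most one in each group. Then $|\cD_\delta|=H(n,d,k)$. The monomials of $L$ have exponents in $\cD$, and its coefficients span $\phi(V)$. Both facts remain true for $L(\bz+\bc)$, since a shift acts invertibly on the span of the monomials in a down-set.

Apply Theorem~\ref{thm:transfer} with $a=\mu_\phi(S)$. For each $v\in V$ there is a functional $\lambda$ as in Lemma~\ref{lem:product} such that
\[
\phi(v)=\lambda(L(\bz+\bc))=\sum_{i=1}^a\lambda\big(\bp_i^{(1)}\otimes\dots\otimes\bp_i^{(k)}\big).
\]
That lemma gives $\trk(\phi(v))\le a\binom k2(d-1)H(n,d,k)$.
\end{proof}

\section{Barriers for Waring rank}\label{sec:waring}

For forms, the averaging lemma suffices and no induction is needed.

\begin{proof}[Proof of Theorem~\ref{thm:waring}]
Let $\phi:P(n,d)\to U\otimes W$ and $a=\mu_\phi(S)$. Write
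\[
L(\bz)=\phi\big((z_1x_1+\dots+z_nx_n)^d\big)=\sum_{|\be|=d}A_\be\bz^\be .
\]
The matrices $A_\be$ span the image of $\phi$. The rank of $L$ equals $a$ on a dense open set. So after a linear change of variables we may assume that it equals $a$ at each of the $n$ coordinate vectors. Put $r=\lceil d/2\rceil$.

Fix $c\in[n]$, set $z_c=1$, and regard $L$ as a matrix of power series in the other $n-1$ variables. Some $a\times a$ submatrix $G$ is invertible at the origin, and hence invertible over the power series ring. Let $C$ and $R$ consist of the $a$ columns and the $a$ rows of $L$ that meet $G$. Since $L$ has rank $a$, we have $L=CG^{-1}R$. Thus $L=\sum_{i=1}^a\bp_i\otimes\bq_i$ for some vectors of power series $\bp_i$ and $\bq_i$.

Define a weighting $\omega_c$ as follows. For $j\ge1$, let $U^j$ be the span of all coefficients of degree at most $r-j$ of the $\bp_i$. Define $W^j$ from the $\bq_i$ in the same way. Each component of the cost is at most
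\[
\kappa=a\sum_{i=0}^{r-1}\binom{n-1+i}{i}=a\binom{n+r-1}{r-1}.
\]
A coefficient vector of degree $i$ has weight at least $r-i$. In this chart, $A_\be$ is the coefficient of a monomial of degree $d-e_c$. So $A_\be$ has weight at least $2r-d+e_c$ in $\omega_c$.

Summing over $c$, we see that Lemma~\ref{lem:avg} applies with $h=n(2r-d)+d$. One of the $h$ covers has total dimension at most $2n\kappa/h$. Hence
\[
\Pot(\phi)\le\frac{2n}{h}\binom{n+r-1}{r-1}.
\]
For $d=2s$ we have $r=s$ and $h=2s$, and the right-hand side is $\binom{n+s-1}s$. For $d=2s+1$ we have $r=s+1$ and $h=n+d$, and it is $\frac{2(n+s)}{n+d}\binom{n+s-1}s$.

Finally, the middle catalecticant sends $\ell^{2s}$ to $\ell^s\otimes\ell^s\in P(n,s)\otimes P(n,s)$. If the powers $\ell_i^s$ form a basis of $P(n,s)$, then it sends $\sum_i\ell_i^{2s}$ to an invertible matrix. So its potency is $\dim P(n,s)=\binom{n+s-1}s$.
\end{proof}

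\begin{proof}[Proof of Theorem~\ref{thm:variants}(1)]
Repeat the proof of Theorem~\ref{thm:Tk} with
\[
L(\bz)=\phi\big((x_1+z_2x_2+\dots+z_nx_n)^d\big),\qquad\cD=\{\be\in\N^{n-1}:|\be|\le d\}.
\]
Here $|\cD_\delta|=\binom{n-1+\delta}{\delta}$.
\end{proof}

\section{Barriers for border rank}\label{sec:border}

We need three results that are stated in \cite{GMOW19}. Put $\K=\overline{\F(\bz)}$.
\begin{enumerate}
\item[(a)] If every value of a polynomial map $L:\F^N\to\Ten(m,k)$ has border rank at most $a$, then $L(\bz)$ has border rank at most $a$ over $\K$ \cite[Corollary A.2]{GMOW19}.
\item[(b)] If a $k$-tensor $T$ has border rank at most $a$ over $\K$, then for some $h\ge0$ a sum of $a$ simple tensors over $\K[\varepsilon]$ is congruent to $\varepsilon^hT$ modulo $\varepsilon^{h+1}$ \cite[Theorem 20.24]{BCS97}, \cite[Theorem 7.4]{GMOW19}.
\item[(c)] Given $b_1,\dots,b_r\in\K$, there is a point $\bc$ such that the inclusion $\F[\bz]\to\F[[\bz-\bc]]$ extends to an $\F$-algebra homomorphism on $\F[\bz,b_1,\dots,b_r]$ \cite[Proposition 3.4]{GMOW19}.
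\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:variants}(2)]
Let $L$ and $\cD$ be as in the proof of Theorem~\ref{thm:Tk} or of Theorem~\ref{thm:variants}(1), according to $V$. Put $H=|\cD_\delta|$, and let $a$ be the largest border rank on $\phi(S)$. Apply (a) and (b), and then apply (c) to the finitely many coefficients that occur. After a shift, we obtain $\bp_i^{(\ell)}\in\F[[\bz]][\varepsilon]^m$ with
\[
\sum_{i=1}^a\bp_i^{(1)}\otimes\dots\otimes\bp_i^{(k)}\equiv\varepsilon^hL(\bz+\bc)\pmod{\varepsilon^{h+1}}.
\]
Given $v\in V$, choose $\lambda$ as before, so that $\phi(v)=\lambda(L(\bz+\bc))$. Apply $\lambda$ to the left-hand side and divide by $\varepsilon^h$. The result is a polynomial curve $T(\varepsilon)$ with $T(0)=\phi(v)$. By Lemma~\ref{lem:product} and subadditivity, $\brk(T(\varepsilon))\le akH$ for every nonzero $\varepsilon\in\F$. This is a closed condition, so $\brk(\phi(v))\le akH$.
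\end{proof}

\section{What remains open}\label{sec:open}

For fixed $k\ge3$, our constant is still exponential in $d$, whereas Example~\ref{ex:flat} gives only $1/k$. We do not know whether a constant depending on $k$ alone suffices. The proof for $k=2$ uses the fact that the ranks of diagonal blocks add up to at most the rank of the whole matrix, and we have no substitute for this in tensor rank. Theorem~\ref{thm:Tk} also inherits from Theorem~\ref{thm:transfer} the restriction to characteristic zero.

For $k=2$, with $d$ odd and $n$ even, the two bounds in Corollary~\ref{cor:cubic} differ by a factor $n^2/(n^2-1)$. Finally, all our results concern linear maps $\phi$. They do not apply to nonlinear methods such as those of Dole\v{z}\'alek and Micha{\l}ek \cite{DM26}.

\end{document}
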